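\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Gfin}{G_{\mathrm{fin}}}

\begin{document}
\title{A sandwich theorem for random triangle removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In random triangle removal one begins with $K_n$ and keeps deleting the edges of a uniformly random triangle. Bollob\'as and Erd\H{o}s (1990) proposed this process as a source of Ramsey graphs, and its study has been guided ever since by the heuristic that it behaves like an Erd\H{o}s--R\'enyi graph of the same density. The final number of edges is now known asymptotically. The heuristic itself has been verified through counts of small subgraphs, which do not determine global parameters such as the independence number.

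We prove the heuristic as a coupling. With high probability, at all densities $p\ge n^{-1/2}\log^{25}n$ simultaneously, the graph lies between two Erd\H{o}s--R\'enyi graphs of density $(1\pm o(1))p$. The same holds for the uncovered vertices of a random greedy matching in any regular hypergraph with small codegrees. We then follow triangle removal to its end and show that the final graph has independence number $(\sqrt2+o(1))\sqrt n\log n$. This determines the Ramsey bound that the process yields.
\end{abstract}
\maketitle

\section{Introduction}

Let $G(0)=K_n$. As long as $G(i)$ has a triangle, choose one uniformly at random and delete its edges to obtain $G(i+1)$. The graph $G(i)$ has edge density $p_i=1-3i/\binom n2$, and the process ends at a triangle-free graph $\Gfin$.

Bollob\'as and Erd\H{o}s introduced this process in 1990 with the Ramsey number $R(3,t)$ in mind. They conjectured that $\Gfin$ has order $n^{3/2}$ edges, as it should if $G(i)$ resembles the random graph $\cG(n,p_i)$ (see~\cite{BFL}). After bounds by Spencer~\cite{Spencer}, R\"odl and Thoma~\cite{RT} and Grable~\cite{Grable}, the exponent $3/2$ was established by Bohman, Frieze and Lubetzky~\cite{BFL}. Joos and K\"uhn~\cite{JK} extended this to the removal of any strictly balanced hypergraph. Very recently OpenAI~\cite{OpenAI} and Keevash~\cite{Keevash} showed that $\Gfin$ has $(\frac1{2\sqrt2}+o(1))n^{3/2}$ edges.

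These results leave open the two questions behind the conjecture. Is $G(i)$ really an Erd\H{o}s--R\'enyi graph, in a sense that goes beyond a list of tracked statistics? And how good a Ramsey graph is $\Gfin$? We answer both.

An \emph{Erd\H{o}s--R\'enyi process} $(\cG(p))_{p\ge0}$ gives the edges of $K_n$ independent uniform labels in $[0,1]$, and $\cG(p)$ consists of the edges with label at most $p$.

\begin{maintheorem}\label{thm:sandwich}
Let $p_*\ge n^{-1/2}\log^{25}n$ and $\eta=(np_*^2)^{-1/70}$. Random triangle removal can be coupled with two Erd\H{o}s--R\'enyi processes $\cG^-$ and $\cG^+$ so that, with high probability (w.h.p.), for every $i$ with $p_i\ge p_*$ the process lasts at least $i$ steps and
\[
\cG^-\big((1-\eta)p_i\big)\subseteq G(i)\subseteq\cG^+\big((1+\eta)p_i\big).
\]
\end{maintheorem}

The range is optimal up to the logarithmic factor, as the process stops at density of order $n^{-1/2}$. In this range, every increasing property that holds w.h.p.\ in $\cG(n,(1-\eta)p_i)$, and every decreasing property that holds w.h.p.\ in $\cG(n,(1+\eta)p_i)$, holds w.h.p.\ in $G(i)$. Results on colourings, spanning subgraphs and Ramsey properties of random graphs therefore carry over with no further analysis of the process. We are not aware of such a comparison in earlier work, even at density $\frac12$.

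\begin{maintheorem}\label{thm:alpha}
With high probability the final graph has independence number
\[
\alpha(\Gfin)=(\sqrt2+o(1))\sqrt n\,\log n .
\]
\end{maintheorem}

This is asymptotically the independence number of $\cG(n,1/\sqrt{2n})$, although in that graph a constant fraction of the edges lie in triangles.

Theorem~\ref{thm:sandwich} is a special case of a general statement. The \emph{random greedy matching process} in a $k$-uniform hypergraph $H$ on a set $V$ of $N$ vertices starts from $V_0=V$, and obtains $V_{i+1}$ by deleting the vertices of a uniformly random edge contained in $V_i$. Put $p_i=1-ki/N$. Triangle removal is the case in which the vertices and edges of $H$ are the edges and triangles of $K_n$.

\begin{maintheorem}\label{thm:general}
Fix $k\ge3$. Let $H$ be $k$-uniform and $D$-regular on $N$ vertices, with every two vertices in at most $L$ edges. Let $\Lambda\ge(\log N)^{16k}$ and $\eta=\Lambda^{-1/(20k)}$. The random greedy matching process can be coupled with two families $(\xi_v^-)_{v\in V}$ and $(\xi_v^+)_{v\in V}$, each consisting of independent uniform variables on $[0,1]$, so that the following holds with probability $1-\exp(-\Omega(\log^2N))$. For every $i$ with $p_i\ge(\Lambda L/D)^{1/(k-1)}$, the process lasts at least $i$ steps and
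\[
\{v:\xi_v^-\le(1-\eta)p_i\}\subseteq V_i\subseteq\{v:\xi_v^+\le(1+\eta)p_i\}.
\]
\end{maintheorem}

Theorem~\ref{thm:sandwich} follows on taking $k=3$, $D=n-2$, $L=1$ and $\Lambda=(n-2)p_*^2$. The setting of Theorem~\ref{thm:general} is that of Bennett and Bohman~\cite{BB}, who tracked the degrees down to density $(L/D)^{1/(2k-2)+o(1)}$. Some strong regularity assumption is needed, as is shown by a nearly regular example in~\cite{Keevash}.

\subsection{Methods}

The coupling cannot be built step by step, because vertices leave the greedy process $k$ at a time. We hide this correlation in noise. If a few random edges are added to a much denser binomial set of vertices, then the union is again almost binomial, since the added edges are lost among those that the set spans by chance. We replace the union by an exactly binomial set, slightly larger or slightly smaller, and repeat. Stochastic domination is transitive, so a very small amount of initial noise eventually absorbs a whole round of the process (\S\ref{sec:sandwich}). The form of the conclusion is modelled on the sandwich problem of Kim and Vu~\cite{KV} for random regular graphs. Other comparisons between random cliques and independent edges appear in~\cite{Riordan,BGP}.

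This argument needs the degrees to stay nearly equal (\S\ref{sec:forecast}). From the current state we solve the mean-field equations, one for each vertex, and so obtain a \emph{forecast} of every future degree. Each forecast is almost a martingale. We bound its fluctuations in $\ell^2$, where errors grow slowly, and its drift in $\ell^\infty$, where errors grow fast but the source is of second order. Differentiating a mean-field flow in its initial condition is a standard device for particle systems; see, e.g.,~\cite{MMW}.

For triangles the leading term of the drift is the same at every edge and does not grow. The forecasts therefore remain accurate up to the end of the process (\S\ref{sec:end}). Here we use the star-averaging argument of Keevash~\cite{Keevash}, and a tree recursion that goes back to Spencer~\cite{Spencer}. Finally, in \S\ref{sec:alpha} the sandwich shows that for \emph{every} set of $m\asymp\sqrt n\log n$ vertices, the fates of the edges inside it can be decoupled by cutting $O(m)$ edges. This is negligible compared with the order $m\log n$ edges that are expected to survive there.

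\subsection{Comparison with the triangle-free process}

By Theorem~\ref{thm:alpha}, a typical outcome of triangle removal shows that $R(3,t)\ge(\frac18-o(1))t^2/\log^2t$, and nothing more. This is the order of Erd\H{o}s's bound~\cite{Erdos}. The true order is $t^2/\log t$~\cite{Kim}, so we obtain no new Ramsey bound. The triangle-free process, which adds edges instead, ends with independence number at most $(\sqrt2+o(1))\sqrt{n\log n}$~\cite{BK,FGM}. The independence numbers produced by the two processes thus differ by a factor of at least $(1-o(1))\sqrt{\log n}$.

\section{The sandwich modulo degree estimates}\label{sec:sandwich}

In this section and the next, $H$ is as in Theorem~\ref{thm:general}, $r=k-1$ and $\ell=\log N$. Implied constants depend only on $k$, and $N$ is large. We may assume $\Lambda\le D/L$, and we note that $D/L\le N$ and $\log D=O(\ell)$. A probability is \emph{negligible} if it is $\exp(-\Omega(\ell^2))$.

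We work in continuous time. Every edge has a Poisson clock of rate $1$. When the clock of an edge contained in the current set $V(t)$ rings, its vertices are deleted. The predicted density and degree are
\[
p(t)=(1+rDt)^{-1/r},\qquad d(t)=Dp(t)^r,
\]
so that $p'=-dp$ and $d'=-rd^2$. For $U\subseteq V$ and any $v\in V$, let $H_U(v)$ be the set of edges $f\ni v$ with $f\setminus v\subseteq U$. The next result is a special case of Theorem~\ref{thm:forecast}.

\begin{theorem}\label{thm:degrees}
Except with negligible probability, for all $v$ and all $t$ with $d(t)\ge L\ell^{12}$,
\[
\big||H_{V(t)}(v)|/d(t)-1\big|\le\ell^2\sqrt{L/d(t)} .
\]
\end{theorem}

Let $\cB(\beta)$ denote a random subset of the ground set that contains each point independently with probability $1-e^{-\beta}$. Write $X\preceq Y$ if the two random sets can be coupled so that $X\subseteq Y$ except with negligible probability. We may chain polynomially many such relations, and we may add an independent random set to both sides. Put
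\[
\eps=\Lambda^{-1/(8k)},\qquad\text{so that}\qquad N^{-1}\le\eps\le\ell^{-2}.
\]

\begin{lemma}\label{lem:union}
Let $U\subseteq V$ and $\eps^2\le\delta\le2\eps$. Consider an indexed family of nonempty subsets of $U$, each of size at most $k$, with every two points in at most $L$ members. Choose each member $e$ independently with probability $1-\exp(-\nu_e)$, and let $W$ be the union of the chosen members. Suppose that $\nu_e\le1/(\Lambda L)$ for all $e$ and $\sum_{e\ni v}\nu_e\le\delta$ for all $v$. Then $W\preceq\cB((1+O(\eps))\delta)$. If also $\sum_{e\ni v}\nu_e\ge(1-O(\eps))\delta$ for all $v$, then $\cB((1-O(\eps))\delta)\preceq W$.
\end{lemma}

\begin{proof}
Let $m=\lceil\eps^{-2}\rceil$, $\gamma=\delta/m$ and $\gamma_v=\sum_{e\ni v}\nu_e/m$. The set $W$ is the union of $m$ independent \emph{batches}, each defined like $W$ with $\nu_e/m$ in place of $\nu_e$. Let $\eps\delta/(2k)\le\beta\le2\delta$, and let $X$ be the union of one batch and an independent $\cB(\beta)$. We claim that
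\begin{equation}\label{eq:batch}
\cB\big(\beta+\min_v\gamma_v-O(\eps\gamma)\big)\preceq X\preceq\cB\big(\beta+\gamma+O(\eps\gamma)\big).
\end{equation}

Put $q=1-\exp(-\beta)$ and $a_e=\exp(\nu_e/m)-1$. Note that $\gamma=O(\eps\beta)$, $\beta=O(\eps)$ and $q=\Omega(\eps^3)$. For $Z\subseteq U$ define
\[
Y_v(Z)=\sum_{e\ni v,\ e\setminus v\subseteq Z}a_e\,q^{1-|e|}.
\]
The probability that the batch uses a member with two points in $e\setminus v$ is $O(1/\Lambda)$. Hence
\[
q^{|e|-1}\le\P(e\setminus v\subseteq X)\le(1-\exp(-\beta-\gamma))^{|e|-1}+O(1/\Lambda)=(1+O(\eps))q^{|e|-1},
\]
and $\E Y_v(X)=\gamma_v+O(\eps\gamma)$. Each summand of $Y_v(X)$ is $O(\eps^{-3r}/(m\Lambda L))$, and each independent choice defining $X$ affects at most $kL$ summands. For such summands $\zeta_j$, Finner's inequality~\cite{Finner} gives $\E\exp(\theta\sum\zeta_j)\le\prod(\E\exp(kL\theta\zeta_j))^{1/(kL)}$ for real $\theta$. So Chernoff's bounds hold with the exponent divided by $kL$, and a deviation of $\eps\gamma$ has probability $\exp(-\Omega(\eps^{3r+2}\delta\Lambda))=\exp(-\Omega(\sqrt\Lambda))$. Thus, except with negligible probability,
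\begin{equation}\label{eq:Y}
Y_v(X)=\gamma_v+O(\eps\gamma)\qquad\text{for all }v\in U.
\end{equation}

Regard the points of $\cB(\beta)$ as additional members of size one, with weight $b=\exp(\beta)-1$, and give each original member $e$ the weight $a_e$. Then $\P(X=Z)$ is proportional to $w(Z)$, the sum over all collections of members with union $Z$ of the product of their weights. For $S\subseteq Z$, the collections whose union lies between $Z\setminus S$ and $Z$ have total weight at most $q^{-|S|}w(Z)$. Indeed, requiring such a collection to include the additional member at every point of $S$ multiplies the total weight by $(b/(1+b))^{|S|}=q^{|S|}$, and forces the union to be $Z$. For $v\notin Z$, summing over the nonempty set of members used to cover $v$ now gives
\begin{equation}\label{eq:ratio}
1+\frac{w(Z\cup v)}{w(Z)}\le(1+b)\prod_{e\ni v,\ e\setminus v\subseteq Z}\big(1+a_eq^{1-|e|}\big)\le\exp(\beta+Y_v(Z)).
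\end{equation}

Suppose that $Y_u(Z)\le2\gamma$ for all $u$. The same then holds for all subsets of $Z$. By~\eqref{eq:ratio}, adding a point to such a subset multiplies $w$ by at most $\exp(\beta+2\gamma)-1=(1+O(\eps))q$. Counting only collections that cover $v$ once, we get
\[
w(Z\cup v)\ge b\,w(Z)+\sum_{e\ni v,\ e\setminus v\subseteq Z}a_e\,w(Z\setminus e)\ge\big(b+(1-O(\eps))Y_v(Z)\big)w(Z).
\]
Together with~\eqref{eq:Y} and~\eqref{eq:ratio}, this shows that except with negligible probability,
\[
\P(v\notin X\mid X\setminus v)=\exp(-\beta-\gamma_v+O(\eps\gamma))\qquad\text{for all }v.
\]
Expose $X$ one point at a time. The probability that $v\notin X$ given the earlier points is a conditional average of the left side. By Markov's inequality it obeys the same estimate, except with negligible probability. Deciding each point with its own uniform variable proves~\eqref{eq:batch}.

For the upper bound, add $\cB(\eps\delta)$ to $W$ and apply~\eqref{eq:batch} $m$ times. For the lower bound, view each member $e$ as being chosen a Poisson number of times with mean $\nu_e$, and set each choice aside with probability $\eps$. Taking one uniformly random point from each choice set aside gives a set with independent coordinates that dominates $\cB(\eps\delta/(2k))$. Starting from this set, apply~\eqref{eq:batch} $m$ times with the remaining intensities $(1-\eps)\nu_e$.
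\end{proof}

Define $t_j$ by $p(t_j)=\exp(-j\eps)$, and let $j_*$ be the first index with $d(t_{j_*})\le\Lambda L/2$.

\begin{lemma}\label{lem:round}
Let $j<j_*$. For all histories up to time $t_j$ outside a set of negligible probability, conditionally on the history and on the ground set $U=V(t_j)$,
\[
\cB(\eps-O(\eps^2))\preceq U\setminus V(t_{j+1})\preceq\cB(\eps+O(\eps^2)).
\]
\end{lemma}

\begin{proof}
Let $d=d(t_j)$. The round $[t_j,t_{j+1}]$ has length $(1+O(\eps))\eps/d\le1/(\Lambda L)$. By Theorem~\ref{thm:degrees}, all degrees are $(1+O(\eps))d$ throughout the round, except with negligible probability. By Markov's inequality this remains true after conditioning on the history up to any given time, outside a negligible set of histories. Every deleted vertex lies in an edge inside $U$ whose clock rang, so Lemma~\ref{lem:union} gives the upper bound.

For the lower bound, reserve the last $C\eps$ fraction of the round, where $C$ is a large constant. Let $X$ be the set deleted before the reserved part, and let $W\supseteq X$ be the union of the edges inside $U$ whose clocks rang in that period. Lemma~\ref{lem:union} gives $\cB(\eps-O(\eps^2))\preceq W$.

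Condition on the trajectory of $V(\cdot)$ in that period. The rings of each edge after it has ceased to be contained in $V(\cdot)$ still form independent Poisson processes, and only these rings contribute to $W\setminus X$. A vertex of $U\setminus X$ has lost only $O(\eps d)$ edges since time $t_j$. Applying Lemma~\ref{lem:union} to the traces of the lost edges on $U\setminus X$ gives, conditionally, $W\setminus X\preceq\cB(C_0\eps^2)$, with $C_0$ independent of $C$.

In the reserved part, assign every deleted edge to a uniformly random one of its vertices. While the degree estimates hold, each surviving vertex receives an edge at rate at least $d/(2k)$. Thin these events to rate exactly $d/(2k)$, and continue with an auxiliary clock once the vertex is deleted or the degree estimates fail. The resulting counting processes have constant intensities and no simultaneous jumps, so they are independent Poisson processes. Hence the set $X'$ deleted in the reserved part conditionally satisfies $\cB(C\eps^2/(3k))\preceq X'$. Taking $C=3kC_0$ yields $W\preceq X\cup X'$.
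\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
Apply Lemma~\ref{lem:round} in each round, and extend the two binomial sets independently from $V(t_j)$ to $V$. Their laws given the past are fixed, so each of the two sequences of sets is independent and identically distributed. In each sequence, the first round that contains $v$ is geometric. We can thus choose independent uniform labels so that $v$ avoids the first $j$ sets exactly when its label is at most a threshold of the form $\exp(-j\eps+O(j\eps^2))$. Since $j_*\eps=O(\ell)$ and $V(t)$ is decreasing, except with negligible probability
\begin{equation}\label{eq:sandwich}
\{v:\xi_v^-\le(1-O(\eps\ell))p(t)\}\subseteq V(t)\subseteq\{v:\xi_v^+\le(1+O(\eps\ell))p(t)\}\qquad(t\le t_{j_*}).
\end{equation}
Here $Np(t)\ge d(t)/L\ge\Lambda/3$, so Chernoff's bound at the times $t_j$ gives $|V(t)|=(1+O(\eps\ell))Np(t)$ throughout. In particular, all the steps covered by the theorem have occurred by time $t_{j_*}$. As $\eps\ell\le\sqrt\eps=o(\eta)$, the result follows.
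\end{proof}

\section{Forecasting the degrees}\label{sec:forecast}

Given $U\subseteq V$ and a time $s$, define $y_v(t)$ for $v\in V$ and $t\ge s$ by
\[
y_v(s)=0,\qquad y_v'=R_v:=\sum_{f\in H_U(v)}a_{v,f},\qquad a_{v,f}=\exp\Big(-\sum_{w\in f\setminus v}y_w\Big).
\]
Equivalently, $z_v=\one_U(v)\exp(-y_v)$ solves the autonomous system
\begin{equation}\label{eq:flow}
z_v'=-z_vR_v,\qquad R_v=\sum_{f\ni v}\ \prod_{w\in f\setminus v}z_w,\qquad z(s)=\one_U .
\end{equation}
We call $R_v(t)$ the \emph{forecast} from $(U,s)$, and write $\rho_v(t)=R_v(t)/d(t)-1$ for its relative error. When $U=V(s)$ we write $\rho_v(t;s)$. Note that $R_v(s)=|H_U(v)|$, and that $\rho_v(t;0)=0$ because $H$ is regular.

\begin{theorem}\label{thm:forecast}
Except with negligible probability, $|\rho_v(t;s)|\le\ell^2\sqrt{L/d(t)}$ for all $v$ and all $s\le t$ with $d(t)\ge L\ell^{12}$.
\end{theorem}

\subsection{Expected change}

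Fix $(U,s)$, and put $d=d(s)$ and $\lambda=L/d$. We reparametrize $t\ge s$ by $\tau=\log(p(s)/p(t))$, so that $e^{r\tau}=d/d(t)$. A dot denotes the derivative in $\tau$, which is the derivative in $t$ divided by $d(t)$. We always have $d(t)\ge L/5$, and so $\tau=O(\ell)$. Define two $V\times U$ matrices by
\[
P_{vw}=\frac1d\,\#\{f\in H_U(v):w\in f\setminus v\},\qquad
A_{vw}=\frac1{d(t)}\sum_{f\in H_U(v):\,w\in f\setminus v}a_{v,f}.
\]
Row $v$ of $A$ has sum $r(1+\rho_v)$. Differentiating $R_v$ therefore gives
\begin{equation}\label{eq:rho}
\dot\rho=-A\rho .
\end{equation}

Below, $e$ ranges over the edges inside $U$. Let $\Delta^e$ be the change in $y$ when $U$ is replaced by $U\setminus e$. Let $\Gamma^e$ be its linear approximation, that is, the derivative of $y=\int R$ when the initial condition in~\eqref{eq:flow} moves in the direction $-\one_e$. Put $E^e=\Delta^e-\Gamma^e$. For $f\in H_U(v)$ write $\sigma=\sum_{w\in f\setminus v}\Delta_w^e$ and $\iota=|e\cap(f\setminus v)|$. Then
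\begin{equation}\label{eq:Delta}
\dot\Delta_v^e=\sum_{f\in H_U(v)}\frac{a_{v,f}}{d(t)}\big(\one_{\{\iota=0\}}\exp(-\sigma)-1\big),\qquad
\dot\Gamma^e=-A(\one_e+\Gamma^e),
\end{equation}
and consequently
\begin{equation}\label{eq:E}
\dot E^e=-AE^e+b^e,\qquad b_v^e=\sum_{f\in H_U(v)}\frac{a_{v,f}}{d(t)}Q^e_{v,f},\qquad
Q^e_{v,f}=\begin{cases}\exp(-\sigma)-1+\sigma,&\iota=0,\\ \iota-1+\sigma,&\iota\ge1.\end{cases}
\end{equation}

The vector field of~\eqref{eq:flow} at $\one_U$ is $-\sum_e\one_e$. So for fixed $t$, while $V(s)=U$, the process $s\mapsto\rho_v(t;s)$ has derivative $-\sum_e\dot\Gamma_v^e$. It also jumps by $\dot\Delta_v^e$ at rate $1$ for each $e$. Thus
\begin{equation}\label{eq:drift}
\text{its drift is }\sum_e\dot E_v^e,\qquad\text{and its variance accrues at rate }\sum_e(\dot\Delta_v^e)^2 .
\end{equation}

Call the forecast \emph{steady up to $t$} if $|\rho_v|\le\ell^{-3}$ on $[s,t]$ for all $v$. In that case $y_w=\tau+O(\ell^{-2})$, so $a_{v,f}/d(t)=(1+O(\ell^{-2}))/d$, and $A$ agrees with $P$ entrywise up to factors $1+O(\ell^{-2})$. The restriction $P_U$ of $P$ to $U\times U$ is symmetric, and
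\[
d\,\langle x,P_Ux\rangle=\sum_e\Big(\sum_{v\in e}x_v\Big)^2-\sum_{v\in U}|H_U(v)|\,x_v^2\ge-(1+\ell^{-3})\,d\,\|x\|_2^2 .
\]
So the eigenvalue assumption in the next lemma always holds with $\mu=1$.

\begin{lemma}\label{lem:sens}
Suppose that the forecast is steady up to $t$, where $d(t)\ge L/5$. Let $\mu\in\{\frac12,1\}$, and suppose that all eigenvalues of $P_U$ are at least $-\mu-\ell^{-3}$ and that $\omega:=\lambda e^{2\mu\tau}\le\ell^{-4}$. Then for all $v\in V$ we have $|\Delta_v^e|+|\dot\Delta_v^e|=O(\omega)$ for every $e$, and
\[
\sum_e(\dot\Delta_v^e)^2=O(d\omega),\qquad\sum_e|b_v^e|=O(d\omega),\qquad\sum_e|\dot E_v^e|=O\big(d\ell L/d(t)\big).
\]
\end{lemma}

\begin{proof}
Let $\tilde A(\tau)$ be any matrices that agree with $P$ entrywise up to factors $1+O(\ell^{-2})$. Their rows have entries $O(\lambda)$ and sums $O(1)$, hence Euclidean norm $O(\sqrt\lambda)$. On $U\times U$, the absolute row and column sums of $\tilde A-P$ are $O(\ell^{-2})$, and so is its operator norm. Differentiating $\|x\|_2^2$, we see that the propagator of $\dot x=-\tilde Ax$ on $\mathbb R^U$ from $\tau_1$ to $\tau_2$ has norm $O(e^{\mu(\tau_2-\tau_1)})$.

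Let $c^e_v$ be the number of $f\in H_U(v)$ for which $f\setminus v$ meets $e$, so that $c^e\le d\,P\one_e$. As long as $\|\Delta^e\|_\infty\le\ell^{-2}$, we can write~\eqref{eq:Delta} as
\begin{equation}\label{eq:linear}
\dot\Delta^e=-g-\tilde A\Delta^e .
\end{equation}
Here $g_v=\sum_{f:\,\iota\ge1}a_{v,f}\exp(-\sigma)/d(t)=(1+O(\ell^{-2}))c_v^e/d$, and $\tilde A$ is obtained from $A$ by multiplying each $a_{v,f}$ by $(1-\exp(-\sigma))/\sigma$. On $U$ we have $\|g\|_2=O(\sqrt\lambda)$, and hence $\|\Delta^e\|_2=O(\sqrt\lambda e^{\mu\tau})$. Applying Cauchy--Schwarz to row $v$ of~\eqref{eq:linear} and then integrating,
\[
|\dot\Delta_v^e|+|\Delta_v^e|=O(M),\qquad\text{where }M=\lambda e^{\mu\tau}\le\omega .
\]
By continuity, the assumption $\|\Delta^e\|_\infty\le\ell^{-2}$ never fails. The same argument gives $|\Gamma_v^e|=O(M)$.

Let $\Phi$ be the propagator of $\dot x=-Ax$ on $\mathbb R^U$, started at $0$. Then $\Gamma^e=(\Phi-I)\one_e$ on $U$. Each row of $\Phi-I=-\int_0^\tau A\Phi$ has Euclidean norm $O(\sqrt\lambda e^{\mu\tau})$, and each vertex lies in $O(d)$ edges $e$. Hence $\sum_e(\Gamma_v^e)^2=O(d\omega)$ for $v\in U$. Setting $J=d^{-1}\max_{v\in U}\sum_e|E_v^e|$, we obtain
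\begin{equation}\label{eq:squares}
\sum_e(\Delta_v^e)^2=O\big(d(\omega+M\!J)\big)\qquad(v\in U).
\end{equation}

For given $v$ and $f$, there are $O(d)$ edges $e$ with $\iota=1$ and $O(L)$ with $\iota\ge2$. For all others $Q^e_{v,f}=O(\sigma^2)$. So $\sum_e|b_v^e|=O(d(\omega+M\!J))$ for all $v\in V$, and~\eqref{eq:E} gives
\[
J(\tau)\le\int_0^\tau\Big((r+O(\ell^{-3}))J(\tau')+O(\lambda e^{2\mu\tau'})\Big)\,\mathrm d\tau' .
\]
Since $2\mu\le2\le r$, Gronwall's inequality yields $J=O(\tau\lambda e^{r\tau})=O(\tau L/d(t))$. In particular $M\!J=O(\lambda\tau e^{\mu\tau})=O(\omega)$. This proves the bound on $b$. As $\omega\le L/d(t)$, the bound on $\dot E$ follows from~\eqref{eq:E}. Finally $\sum_e(c_v^e/d)^2=O(L)$, so~\eqref{eq:linear}, \eqref{eq:squares} and Cauchy--Schwarz give the bound on $\sum_e(\dot\Delta_v^e)^2$.
\end{proof}

\subsection{Concentration}

We use Freedman's inequality~\cite{Freedman} in its continuous-time form. If a martingale has jumps at most $B$ in absolute value and predictable quadratic variation at most $V_*$, then the probability that it ever moves by $x$ from its initial value is at most $2\exp(-x^2/(2V_*+2Bx))$.

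\begin{proof}[\textbf{Proof of Theorem~\ref{thm:forecast}}]
Stop the process at the first $s$ at which the bound fails for some $v$ and $t$. Until then Lemma~\ref{lem:sens} applies with $\mu=1$. Fix $v$ and $t$, and let $\kappa=L/d(t)\le\ell^{-12}$. We have $\int_0^td(s)\,\mathrm ds=O(\ell)$. By~\eqref{eq:drift}, the stopped process $\rho_v(t;s)$ therefore has jumps $O(\kappa)$, predictable quadratic variation $O(\ell\kappa)$ and total drift $O(\ell^2\kappa)$. It starts at $0$, so it stays within $\frac12\ell^2\sqrt\kappa$ of $0$ with probability $1-\exp(-\Omega(\ell^3))$.

The relevant times $t$ lie in $[0,1]$, and the derivatives of $\rho_v$ and of the bound with respect to $t$ are at most $N^{O(1)}$. A union bound over $v$ and over a fine grid of $N^{O(1)}$ times $t$ shows that the process is stopped only with negligible probability.
\end{proof}

\section{From forecasts to the final graph}\label{sec:end}

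We now return to triangles, so $r=2$, $D=n-2$, $L=1$ and $\ell=\log\binom n2$. Write $G_s$ for the graph with edge set $V(s)$. Define $K$, $s_0$ and $s_1$ by
\[
K=\ell^{1000},\qquad p(s_0)=n^{-2/5},\qquad d(s_1)=K .
\]
We use~\eqref{eq:sandwich} with $\Lambda=K$. Its relative error is then $o(\ell^{-2})$.

\subsection{Long-range forecasts}

Theorem~\ref{thm:forecast} says nothing about times $t$ of constant order, when the process ends. For triangles we can reach these times.

\begin{theorem}\label{thm:long}
With high probability, $\rho_v(t;s_1)=O(K^{-1/100})$ for all $v$ and all $t\in[s_1,2]$.
\end{theorem}

For a function $x$ on $U=V(s)$, let $\bar x(a)$ be its average over the edges of $G_s$ at the vertex $a$, and put $(Sx)(ab)=\bar x(a)+\bar x(b)$. The operator $S$ is symmetric and positive semidefinite. We claim that w.h.p.\ the following hold for all $s\in[s_0,s_1]$:
\begin{enumerate}
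\item[(a)] the estimate of Theorem~\ref{thm:forecast};
\item[(b)] any three vertices have at most $20$ common neighbours in $G_s$;
\item[(c)] $\|P_U-S\|_{2\to2}\le1/\ell$.
\end{enumerate}
Part (b) holds in the upper graph of the sandwich at time $s_0$, by a union bound. For (c), let $M_a$ be the adjacency matrix of the graph that $G_s$ induces on the neighbourhood of $a$, and let $\mathbf J$ be the all-ones matrix. Splitting the quadratic forms into stars gives
\[
\|P_U-S\|_{2\to2}\le2\max_a\|M_a/d-\mathbf J/\deg(a)\|_{2\to2}.
\]
Compare $G_s$ with the upper graph at the last time $t_j\le s$, whose density is $p'=(1+o(\ell^{-2}))p(s)$. Each neighbourhood in that graph induces a binomial random graph. By the matrix Bernstein inequality~\cite{Tropp}, its adjacency matrix is within $O(\sqrt{d\ell})$ of $p'\mathbf J$ in norm, with probability $1-O(n^{-10})$. This bound passes to principal submatrices. Both graphs have all degrees $(1+O(\ell^{-2}))np(s)$ and all codegrees $(1+O(\ell^{-2}))d$. So $M_a$ differs from such a submatrix by a graph of maximum degree $O(d\ell^{-2})$, and (c) follows.

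The next lemma adapts the stability argument of~\cite[\S2.5]{Keevash}.

\begin{lemma}\label{lem:start}
If \textup{(a)} and \textup{(c)} hold at time $s_0$, then $|\rho_v(t;s_0)|\le n^{-1/20}$ for all $v$ and $t\in[s_0,2]$.
\end{lemma}

\begin{proof}
If $\dot x=-Sx$, then the derivative of $\bar x$ is $-(I+\Pi)\bar x$, where $\Pi$ is the transition matrix of simple random walk on $G_{s_0}$. So $\|\bar x\|_\infty$ does not increase, and $\|e^{-\tau S}\|_{\infty\to\infty}\le1+2\tau=O(e^{\tau/1000})$. By symmetry and the Riesz--Thorin theorem, the same bound holds for the $100\to100$ norm.

While the forecast is steady, $A-S$ has $2\to2$ norm $o(1)$ and $\infty\to\infty$ norm $O(1)$ on $\mathbb R^U$. Its $100\to100$ norm is therefore $o(1)$. By~\eqref{eq:rho}, Duhamel's formula and Gronwall's inequality, on $U$ we have
\[
\|\rho(\tau)\|_{100}=O(e^{\tau/500})\|\rho(0)\|_{100}\le n^{0.001}\cdot n^{0.02}\cdot n^{-0.1+o(1)}\le n^{-0.07}.
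\]
Integrating~\eqref{eq:rho} gives the stated bound for all $v\in V$. By continuity the forecast stays steady.
\end{proof}

\begin{lemma}\label{lem:bias}
Let $s\in[s_0,s_1]$ and $t\in[s,2]$. If \textup{(a)--(c)} hold at time $s$ and the forecast is steady up to $t$, then for all $v\in V$,
\[
\dot\Delta_v^e=O(d^{-1/2}),\qquad\sum_e(\dot\Delta_v^e)^2=O(d^{1/2}),\qquad\sum_e\dot E_v^e=O(d^{0.99}).
\]
\end{lemma}

\begin{proof}
We have $d(t)\ge\frac15$, so $e^{2\tau}\le5d$. By (c), Lemma~\ref{lem:sens} applies with $\mu=\frac12$ and $\omega=e^\tau/d=O(d^{-1/2})$. This gives the first two bounds, and also $\sum_e|b_v^e|=O(e^\tau)$. We will show that
\begin{equation}\label{eq:constant}
\sum_eb_v^e=(2\tau-1)^2+O(d^{-1/3})\qquad\text{for }v\in U\text{ and }\tau\le\tau_0:=\tfrac1{100}\log d .
\end{equation}

Let $\kappa=d^{-2/5}$. For $\tau\le\tau_0$, part (a) shows that $\rho=O(\kappa)$ and $a_{v,f}/d(t)=(1+O(\kappa))/d$. Hence $g$ and $\tilde A$ in~\eqref{eq:linear} agree entrywise with $c^e/d$ and $P$ up to factors $1+O(\kappa)$. Iterating~\eqref{eq:linear}, we get entrywise on $U$
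\[
\Delta^e=\sum_{j\ge0}\frac{(-(1+O(\kappa))\tau)^{j+1}}{(j+1)!}\,P_U^j\,c^e/d .
\]

Call two edges of $G_s$ \emph{neighbours} if they lie in a common triangle. By (b), two distinct edges have $O(1)$ common neighbours. So the off-diagonal entries of $P_U^2$ are $O(d^{-2})$, and for $j\ge3$ all entries of $P_U^j$ are $O(2.5^jd^{-2})$. If $w\in e$, then $c^e_u=1$ for all but $O(1)$ neighbours $u$ of $w$, and so $(Pc^e)_w=2+O(\kappa)$. Since $c^e/d\le P\one_e$, we conclude that
\[
\Delta_w^e=-(1+O(\kappa))\frac{\tau c_w^e}d+(1+O(\kappa))\frac{\tau^2}d\one_{\{w\in e\}}+\zeta_w^e,
\]
where $|\zeta_w^e|=O(e^{3\tau}d^{-2})=O(d^{-1.97})$ and $\sum_e|\zeta_w^e|=O(e^{3\tau}d)=O(d^{1.03})$.

Fix a triangle $f=\{v,w,w'\}$ of $G_s$, and sum $Q^e_{v,f}$ over the three kinds of triangles $e$.
\begin{itemize}
\item The triangle $e=f$ contributes $1+O(\omega)$.
\item There are $(2+O(\kappa))d$ triangles that contain exactly one of $w,w'$. All but $O(1)$ of them have $c_w^e=c_{w'}^e=1$, and so $\sigma=(\tau^2-2\tau+O(\kappa\ell^2))/d$. They contribute $2\tau^2-4\tau+O(\kappa\ell^2)$.
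\item Among the triangles that contain neither, $(4+O(\kappa))d^2$ have $c_w^e+c_{w'}^e=1$. Only $O(d)$ have a larger value, by the bound on common neighbours, and that value is at most $6$. Here $Q^e_{v,f}=(1+O(\omega))\sigma^2/2$, and the terms involving $\zeta$ sum to $O(d^{-0.9})$. These triangles contribute $2\tau^2+O(\kappa\ell^2)$.
\end{itemize}
The total is $(2\tau-1)^2+O(\kappa\ell^2)$, which proves~\eqref{eq:constant}.

Let $\varphi$ solve $\dot\varphi=-2\varphi+(2\tau-1)^2$ with $\varphi(0)=0$, so that $\varphi=O(1+\tau^2)$. By~\eqref{eq:E}, the vector $x=\sum_eE^e-\varphi\one$ on $U$ satisfies
\[
\dot x_v=-(Ax)_v+\Big(\sum_eb_v^e-(2\tau-1)^2-2\rho_v\varphi\Big).
\]
The term in parentheses is $O(d^{-1/3})$ up to time $\tau_0$, and $O(e^\tau)$ afterwards. From $\tau'$ to $\tau$, the maximum norm is amplified by a factor $O(e^{2(\tau-\tau')})=O(de^{-2\tau'})$. Therefore $\|x\|_\infty=O(d^{2/3}+de^{-\tau_0})=O(d^{0.99})$. Substituting in~\eqref{eq:E} completes the proof.
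\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:long}}]
Start at time $s_0$, and stop at time $s_1$, or earlier if one of (a)--(c) fails or the forecast ceases to be steady up to time $2$. Recall that $d'=-2d^2$. By Lemma~\ref{lem:bias} and~\eqref{eq:drift}, each stopped process $\rho_v(t;s)$ has total drift $O(K^{-1/100})$, while its jumps and predictable quadratic variation are $O(K^{-1/2})$. Its initial value is bounded by Lemma~\ref{lem:start}. Freedman's inequality and a grid of times $t$ show that w.h.p.\ all these processes remain $O(K^{-1/100})=o(\ell^{-3})$. In particular, w.h.p.\ we do not stop early.
\end{proof}

\subsection{Survival on trees}

Let $G=G_{s_1}$ satisfy the conclusion of Theorem~\ref{thm:long}. To run the rest of the process, give the triangles $f$ of $G$ independent uniform priorities $\pi_f\in[0,1]$, and remove $f$ at time $\pi_f$ if it is still intact. Put $\theta=(2K)^{-1/2}$ and $h=2\lceil\log^4K\rceil$. Then $K^h=n^{o(1)}$.

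A \emph{tree of depth $h$} in a graph has distinct edges of the graph as its nodes, starting from a root at depth $0$. Each node of depth less than $h$ has a set of \emph{child} triangles that contain it. The other two edges of such a triangle are nodes one level deeper, and the triangle is their \emph{parent}. An \emph{omission} is a pair $(u,f)$, where $u$ is a node of depth less than $h$, and $f\ni u$ is a triangle of the graph that is neither the parent nor a child of $u$.

\begin{lemma}\label{lem:tree}
For every tree of depth $h$ in $G$ with at most $K^{2/3}$ omissions, there are events $\cE^-\subseteq\cE^+$, determined by the priorities of its child triangles, with the following properties. Both have probability $(1+o(1))\theta$, uniformly over the tree. If no omitted triangle is chosen by the process, then the root survives on $\cE^-$, and is deleted outside $\cE^+$.
\end{lemma}

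\begin{proof}
Given values $T_w\in[0,\infty]$ at depth $h$, define recursively
\[
T_u=\min\big\{\pi_f:f=\{u,w,w'\}\text{ is a child of }u,\ \pi_f\le\min(T_w,T_{w'})\big\},
\]
with $\min\emptyset=\infty$. As $h$ is even, the value at the root is increasing in the values at depth $h$. Let $\cE^-$ and $\cE^+$ be the events that it equals $\infty$ when those values are all $0$ and all $\infty$, respectively.

Suppose that no omitted triangle is chosen, and use the actual deletion times at depth $h$. Let $\pi$ be the priority of the parent of $u$, with $\pi=\infty$ at the root. Then $T_u<\pi$ if and only if $u$ is deleted before time $\pi$. Indeed, by induction from depth $h$, each statement says that some child $f$ with $\pi_f<\pi$ has its other two edges present when its turn comes. This proves the last assertion of the lemma.

For either of the two constant boundary conditions, $q_u(t)=\P(T_u>t)$ satisfies
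\[
q_u(t)=\prod_{f\text{ child of }u}(1-I_f(t)),\qquad I_f(t)=\int_0^tq_wq_{w'}\qquad(0\le t\le1).
\]
We compare this with the forecast from $(V(s_1),s_1)$ at time $s_1+t$. Thus $e^{2\tau}=1+2Kt$. With $\kappa=K^{-1/200}$, Theorem~\ref{thm:long} gives $y_u=\tau+O(\kappa)$ and $\hat a_f:=a_{u,f}/d(s_1+t)=(1+O(\kappa))/K$. It remains to prove that $x_u=-\log q_u-y_u$ is $o(1)$ at the root when $t=1$. At depths less than $h-1$,
\begin{equation}\label{eq:cavity}
\dot x_u=\sum_{f\text{ child}}\hat a_f\Big(\frac{\exp(-x_w-x_{w'})}{1-I_f}-1\Big)-\sum_{f\ni u\text{ not a child}}\hat a_f .
\end{equation}

We first subtract the main corrections. Let $\varphi$ solve $\dot\varphi=-2\varphi+(\tau-1)/K$ with $\varphi(0)=0$, so that $\varphi=O(K^{-1}\log K)$. Let $\psi_u=\int_0^\tau\sum_f\hat a_f$, where the sum is over the triangles omitted at $u$. At the root, which has no parent, subtract $\tau/K$ from $\psi_u$. Then $\sum_u|\psi_u|=O(K^{-1/3}\log K)$. Let $W_j(\tau)$ be the supremum of $|x_u-\varphi+\psi_u|$ over depths at most $j$ and times in $[0,\tau]$.

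Put $\chi=1/\log K$, and suppose that $|x|\le\chi$ on $[0,\tau]$ at all depths up to $j+1$. For $u$ of depth at most $j$, split the right side of~\eqref{eq:cavity} into three parts.
\begin{itemize}
\item The sum $\sum_f\hat a_f(\exp(-x_w-x_{w'})-1)$ over the children differs from $-2\varphi$ by at most $(2+O(\chi))W_{j+1}+O(\kappa K^{-1}\log K)$. Here the terms $\psi_w$ contribute only $O(K^{-4/3}\log K)$, since each has weight $O(1/K)$.
\item We have $I_f=(1+O(\kappa+W_{j+1}))\tau/K$. So the denominators add $(1+O(\kappa+W_{j+1}))\tau/K$.
\item The last sum equals $\dot\psi_u+(1+O(\kappa))/K$.
\end{itemize}
It follows that
\[
W_j(\tau)\le\int_0^\tau\Big((2+O(\chi))W_{j+1}(\tau')+O(\kappa K^{-1}\log K)\Big)\,\mathrm d\tau' .
\]
We iterate this $i=\lceil10\log K\rceil$ times. Since $e^{(2+O(\chi))\tau}=O(K)$ and $(3\tau)^i/i!\le1/K$, we obtain the following implication on any interval $[0,\tau]$:
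\begin{equation}\label{eq:improve}
|x|\le\chi\text{ at depths up to }j\quad\Longrightarrow\quad|x|=O(\kappa\log K)\text{ at depths up to }j-i .
\end{equation}

Finally, we advance $\tau$ in steps of $\chi/10$, starting from $x=0$ at depths less than $h$. Suppose that $|x|\le\chi/10$ so far at depths up to $j$. Since $q_u$ is decreasing and $\dot y_u\le2$, we have $x\ge-\chi/2$ at these depths during the next step. Then~\eqref{eq:cavity} gives $\dot x_u\le1$ at depths up to $j-1$, so $|x|\le\chi$ there. By~\eqref{eq:improve}, $|x|\le\chi/10$ throughout the step at depths up to $j-1-i$. There are $O(\log^2K)$ steps, so we lose only $O(\log^3K)=o(h)$ levels. Hence $|x|\le\chi/10$ at the root when $t=1$.
\end{proof}

\section{The independence number of the final graph}\label{sec:alpha}

Let $p=p(s_1)$. By~\eqref{eq:sandwich}, w.h.p.\ $G^-\subseteq G\subseteq G^+$, where $G^\pm\sim\cG(n,p^\pm)$ and $p^\pm=(1+o(1))p$. The priorities are drawn after these three graphs. We have
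\[
np^2=(1+o(1))K,\qquad p\,\theta=(1+o(1))/\sqrt{2n},
\]
and w.h.p.\ all codegrees of $G^+$ are at most $2K$. From now on $\eps$ denotes a fixed number in $(0,\frac1{20})$.

\subsection{Growing disjoint trees}

Let $I$ be a set of vertices of a graph $G'$, and let $F\subseteq G'[I]$ be triangle-free. Grow a forest of depth $h$ or $2h$, with the edges of $F$ as roots, by processing nodes in breadth-first order. When a node $ab$ is processed, every common neighbour $c$ of $a$ and $b$ that lies outside $I$ and has not been used before gives a child triangle $abc$. Call the omitted triangles \emph{collisions}.

All vertices of a collision lie in $I$ or in the forest. Moreover, every collision has an edge that is not a node. To see this, consider a triangle of nodes. It cannot lie inside $I$. Its most recent vertex is joined by nodes to only two earlier vertices, so it is a child triangle. Call a family of collisions \emph{separate} if no two share an edge that is not a node.

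\begin{lemma}\label{lem:forest}
Let $I$ and $F$ be given, with $|I|,|F|\le n^{1/2+o(1)}$, where $F$ has maximum degree at most $n^{0.3}$. Let $G'$ contain $F$, and contain each other pair independently with probability at most $p^+$. The probability that all codegrees of $G'$ are at most $2K$ and there are $j$ separate collisions is at most $(n^{0.31}/j)^j$.
\end{lemma}

\begin{proof}
Condition on the forest. We may assume that each node has at most $2K$ children, so each tree has $n^{o(1)}$ nodes. The nodes then form a graph with at most $n^{1/2+o(1)}$ edges and maximum degree at most $n^{0.3+o(1)}$. On the remaining pairs the conditioning is a decreasing event. By Harris's inequality, any $i$ of them are all present with probability at most $(p^+)^i$.

The edges of a collision that are not nodes consist either of one pair closing a path of two nodes, or of two pairs joining a node to a vertex of $I$ or of the forest. The sum of $(p^+)^i$ over all these candidate sets is at most $n^{0.8+o(1)}p+n^{1+o(1)}p^2=n^{0.3+o(1)}$. So the probability that $j$ disjoint ones are present is at most $(n^{0.3+o(1)})^j/j!$.
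\end{proof}

\subsection{Upper bound}

Let $m=\lceil(1+\eps)\sqrt{2n}\log n\rceil$, so that $\binom nm\le n^{m/2}$. Since $pm^2\asymp m\sqrt K\log n$, Chernoff's bound shows that w.h.p.\ every $m$-set spans $(1+o(1))pm^2/2$ edges in each of $G^-$ and $G^+$, and hence in $G$.

For an $m$-set $I$, we \emph{cut} three kinds of edges of $G^+$.
\begin{enumerate}
\item Cut the edges of $G^+[I]$ at vertices whose degree in $G^+[I]$ exceeds $n^{0.3}$. By the codegree bound, any $j\le n^{0.21}$ vertices have degree sum at most $m+2Kj^2\le2m$ in $G^+[I]$. So there are at most $2mn^{-0.3}$ such vertices, and at most $2m$ such edges.
\item Cut the edges of a maximal family of edge-disjoint triangles in $G^+[I]$. The probability that it has $2m$ or more members is at most $(mp^+)^{6m}/(2m)!=n^{-(1-o(1))m}$.
\item Let $G'$ be what remains of $G^+$, and grow the forest of depth $h$ from $F=G'[I]$. In a maximal separate family of collisions, cut all edges that are not nodes. By Lemma~\ref{lem:forest}, applied conditionally on $G^+[I]$, the probability that the codegree bound holds and this family has $3m$ or more members is at most $n^{-0.57m}$.
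\end{enumerate}
So w.h.p., for every $I$ at most $14m$ edges are cut, and every triangle of $G^+$ omitted by the forest contains a cut edge. Fix graphs $G^-,G,G^+$ with all the properties obtained so far.

Restrict the forest of $I$ to $G$, by discarding the roots and triangles that are not in $G$, together with their descendants. It has $O(mK)$ omissions in total. So only $O(mK^{1/3})=o(pm^2)$ trees have more than $K^{2/3}$ omissions, and Lemma~\ref{lem:tree} applies to $(1-o(1))pm^2/2$ trees. These have disjoint sets of child triangles. The number $X$ of them for which $\cE^-$ occurs is therefore a sum of independent indicators, with
\[
\E X=(1-o(1))\,\theta pm^2/2=(1+\eps-o(1))\,\tfrac12m\log n .
\]

Each cut edge lies in at most one triangle chosen by the process, and that triangle contains at most two nodes. Thus at most $28m$ trees have an omitted triangle that is chosen. If $I$ is independent in $\Gfin$, Lemma~\ref{lem:tree} forces $X\le28m=o(\E X)$. By Chernoff's bound this has probability at most $\exp(-(1-o(1))\E X)=n^{-(1+\eps-o(1))m/2}$. A union bound over $I$ shows that w.h.p.\ $\alpha(\Gfin)<m$.

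\subsection{Lower bound}

Let $Z$ contain each vertex with probability $n^{-\eps}$, independently of everything else. Call an edge of $G^+[Z]$ \emph{clean} if it is the root of a tree of depth $2h$ in $G^+$ that has no omissions and no other node inside $Z$. For distinct clean edges, the first $h$ levels of their trees share no triangle, since otherwise each root would be a node of the other tree.

Condition on $G$, $G^+$ and $Z$. For the clean edges that lie in $G$, apply Lemma~\ref{lem:tree} to the first $h$ levels of their trees, restricted to $G$. The events $\cE^+$ are independent, with probabilities at most some deterministic $\theta'=(1+o(1))\theta$. We can therefore \emph{mark} the edges of $G^+[Z]$ independently with probability exactly $\theta'$, in such a way that every clean edge of $\Gfin$ is marked. (If the sandwich or Theorem~\ref{thm:long} fails, we mark independently of the process.) Given $Z$, the marked edges form a binomial random graph of density $q=p^+\theta'=(1+o(1))/\sqrt{2n}$.

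Frieze~\cite{Frieze} proved that if $q\to0$ and $n'q\to\infty$, then w.h.p.\ $\alpha(\cG(n',q))=(2+o(1))\log(n'q)/q$. So w.h.p.\ $Z$ contains a set that spans no marked edge and has size
\[
m=\big\lfloor(1-\eps^3)(1-2\eps)q^{-1}\log n\big\rfloor .
\]
The expected number of such sets is $\binom nmn^{-\eps m}(1-q)^{\binom m2}\le n^{\eps^3m}$. We will show that w.h.p.\ none of them spans a matching of $j=\lceil\eps m\rceil$ unclean edges.

Fix an $m$-set $I$, and condition on $I\subseteq Z$ and on $I$ spanning no marked edge. The edges of $G^+$ remain independent, with probabilities at most $p^+$. The expected number of $j$-edge matchings in $G^+[I]$ is at most $(m^2p^+)^j/j!=n^{o(j)}$. Condition further on the presence of one such matching $F$, and grow the forest of depth $2h$ from $F$ in $G^+$. Its trees are vertex-disjoint. A tree with an unclean root has either a vertex in $Z\setminus I$ or a collision. We bound the two possibilities on the event that all codegrees are at most $2K$.

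Each tree has $n^{o(1)}$ vertices, so the probability that $j/2$ trees meet $Z\setminus I$ is at most $2^jn^{-(\eps-o(1))j/2}$. Suppose instead that $j/2$ trees have a collision, and choose one for each. Every edge of a chosen collision has an end in its tree. So an edge belongs to at most two of the choices, and we can select $j/6$ separate collisions. By Lemma~\ref{lem:forest} this has probability at most $n^{-0.03j}$.

The expected number of sets $I$ that span no marked edge but span a matching of $j$ unclean edges is thus at most $n^{\eps^3m-\eps j/3}=o(1)$ on the codegree event. Take an $m$-subset of $Z$ with no marked edge, and delete the vertices of a maximal matching of unclean edges in it. Every edge of $G^+$ in the remaining set is clean and unmarked, so this set is independent in $\Gfin$. Hence w.h.p.
\[
\alpha(\Gfin)\ge m-2j\ge(1-5\eps)\sqrt{2n}\log n .
\]
Since $\eps$ was arbitrary, this completes the proof of Theorem~\ref{thm:alpha}. \qed

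\begin{thebibliography}{99}

\bibitem{BB} P. Bennett and T. Bohman, \emph{A natural barrier in random greedy hypergraph matching}, Combin. Probab. Comput. \textbf{28} (2019), 816--825.

\bibitem{BFL} T. Bohman, A. Frieze and E. Lubetzky, \emph{Random triangle removal}, Adv. Math. \textbf{280} (2015), 379--438.

\bibitem{BK} T. Bohman and P. Keevash, \emph{Dynamic concentration of the triangle-free process}, Random Structures Algorithms \textbf{58} (2021), 221--293.

\bibitem{BGP} G. Bresler, C. Guo and Y. Polyanskiy, \emph{Algorithmic decorrelation and planted clique in dependent random graphs: the case of extra triangles}, Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023.

\bibitem{Erdos} P. Erd\H{o}s, \emph{Graph theory and probability. II}, Canad. J. Math. \textbf{13} (1961), 346--352.

\bibitem{Finner} H. Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

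\bibitem{FGM} G. Fiz Pontiveros, S. Griffiths and R. Morris, \emph{The triangle-free process and the Ramsey number $R(3,k)$}, Mem. Amer. Math. Soc. \textbf{263} (2020), no.~1274.

\bibitem{Freedman} D. A. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. \textbf{3} (1975), 100--118.

\bibitem{Frieze} A. M. Frieze, \emph{On the independence number of random graphs}, Discrete Math. \textbf{81} (1990), 171--175.

\bibitem{Grable} D. A. Grable, \emph{On random greedy triangle packing}, Electron. J. Combin. \textbf{4} (1997), R11.

\bibitem{JK} F. Joos and M. K\"uhn, \emph{The hypergraph removal process}, arXiv:2412.15039.

\bibitem{Keevash} P. Keevash, \emph{The terminal leave in random greedy hypergraph matching}, arXiv:2610.20414.

\bibitem{Kim} J. H. Kim, \emph{The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$}, Random Structures Algorithms \textbf{7} (1995), 173--207.

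\bibitem{KV} J. H. Kim and V. H. Vu, \emph{Sandwiching random graphs: universality between random graph models}, Adv. Math. \textbf{188} (2004), 444--469.

\bibitem{MMW} S. Mischler, C. Mouhot and B. Wennberg, \emph{A new approach to quantitative propagation of chaos for drift, diffusion and jump processes}, Probab. Theory Related Fields \textbf{161} (2015), 1--59.

\bibitem{OpenAI} OpenAI, \emph{The sharp terminal leave in random triangle removal}, preprint (2026), github.com/openai/math.

\bibitem{Riordan} O. Riordan, \emph{Random cliques in random graphs and sharp thresholds for $F$-factors}, Random Structures Algorithms \textbf{61} (2022), 619--637.

\bibitem{RT} V. R\"odl and L. Thoma, \emph{Asymptotic packing and the random greedy algorithm}, Random Structures Algorithms \textbf{8} (1996), 161--177.

\bibitem{Spencer} J. Spencer, \emph{Asymptotic packing via a branching process}, Random Structures Algorithms \textbf{7} (1995), 167--172.

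\bibitem{Tropp} J. A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

\end{thebibliography}
\end{document}
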